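# The maximum sum of the k largest eigenvalues of a graph for k = 3, 7 and 23

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a graph $G$ of order $n\ge k$, let $S_k(G)=\lambda_1(G)+\dots+\lambda_k(G)$. Nikiforov showed that $\tau_k=\lim_{n\to\infty}\max_G S_k(G)/n$ exists and raised the problem of finding it (see [11]).

**Known results.** Kumar, Liu, Monterde, Pragada and Tait [9] proved $S_2\le 8n/7$, as conjectured in [7], so $\tau_2=8/7$. Huang and Wei [8] sharpened this to $8n/7-2$ and found the extremal graph for every $n\ge5$. Paulin [12] determined the limiting region of $(\lambda_1/n,\lambda_2/n)$.

To my knowledge, no $\tau_k$ with $k\ge3$ has been determined. Mohar [10] proved $\tau_k\le(1+\sqrt k)/2$, and [4, 14] give refinements depending on the inertia. The projection-constant bound of Deręgowska and Lewandowska [6], applied as by Sivashankar, Tang and Wakhare [13], gives the better estimate
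$$\tau_k\le\frac{1+\gamma_k}2,\qquad \gamma_k=\frac{k+\sqrt{k+2}}{1+\sqrt{k+2}}=1+\frac{(k-1)(\sqrt{k+2}-1)}{k+1}.\tag{1}$$

**New results.** We extend the sharp theorem of [9] from $k=2$ to $k=3,7,23$, and improve (1) for every $k\ge7$. A *clique blow-up* replaces vertices by cliques and edges by complete bipartite graphs. It is *balanced* if the cliques have equal size.

**Theorem 1.** Every graph of order $n\ge3$ satisfies
$$\lambda_1+\lambda_2+\lambda_3\le\tau_*n-3,\qquad \tau_*=\frac{9+\sqrt5+2\sqrt{35}}{18}=1.281568\ldots$$
Clique blow-ups of the wheel $K_1\vee C_5$ attain $\tau_*n-3-O(1/n)$. In particular $\tau_3=\tau_*$.

**Theorem 2.** For $n\ge k\ge7$, every graph of order $n$ satisfies
$$S_k\le\beta_kn-k,\qquad \beta_k=1+\frac{(k+1)(k-2)(\sqrt{k+2}-1)}{2(k+2)(k-1)}.$$
In particular,
$$S_7\le\tfrac{47}{27}n-7,\qquad S_{23}\le\tfrac{779}{275}n-23.$$
Equality holds in these two bounds exactly for the balanced clique blow-ups of the Schläfli graph and of the complement of the McLaughlin graph, respectively.

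| $k$ | Mohar | bound (1) | exact $\tau_k$ |
|---|---|---|---|
| 3 | 1.3660 | 1.3090 | 1.2816 |
| 7 | 1.8229 | 1.7500 | 1.7407 |
| 23 | 2.8979 | 2.8333 | 2.8327 |

For some even $k$, [13] lowers $\gamma_k$ by a superexponentially small amount. The gain in Theorem 2 is larger, of order $k^{-5/2}$. We do not claim sharpness for $k\ge 8$ other than $23$, and $k=4,5,6$ remain open.

Both proofs combine two ingredients. One is a rank inequality, an unnormalised variant of the argument in [3, 6]. The other is positivity of third moments, as in the Krein condition and in [5]. Lemma 4 extends the ellipse equation of [9], and the expansion about an axis in Section 3 is in the spirit of [1].

## 2. Kernels

A *kernel* is a symmetric measurable function $A:X^2\to[0,1]$ on a probability space, also viewed as an integral operator. The symbol $\mathbb E$ integrates over one or two independent points. A prime denotes evaluation at the second point, and $\mathbb E'$ integrates over that point only. Matrix and operator norms are Frobenius norms. Null sets are ignored.

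Let $\sigma_k(A)$ be the sum of the $k$ largest positive eigenvalues of $A$, or of all of them if there are fewer. By Ky Fan's principle,
$$\sigma_k(A)=\max\{\mathbb E\,A\langle x,x'\rangle:\ x:X\to\mathbb R^k,\ \mathbb E\,xx^{\mathsf T}\preceq I\}.$$
Put $\tau=\sup_A\sigma_k(A)$. The kernel $A(G)+I$ with the uniform measure gives $S_k(G)\le\tau n-k$. Write $N=\binom{k+1}2$.

**Lemma 3.** On a finite measure space, let $L=\langle a,a'\rangle$, where $a$ is a bounded map into $\mathbb R^k$. Let $0<\theta\le\frac12$, and put
$$K=\theta+L,\qquad D=\theta+|a|^2,\qquad Z=\frac{K(K-1)}{\sqrt{DD'}}.$$

1. $|K|\le\sqrt{DD'}$ and $|1-K|\le\sqrt{DD'}+1-2\theta$.
2. $\iint Z^2\ge2\kappa\int(D-1)-N\kappa^2$ for every $\kappa\ge0$.
3. If $\theta=\frac12$ and $0\le A\le1$, then $Z^2\le K^2+A(1-2K)$.

*Proof.* Cauchy–Schwarz gives $\theta+|L|\le\sqrt{DD'}$, which proves part 1. For $\theta=\frac12$ we get $Z^2\le\min\{K^2,(1-K)^2\}$, which proves part 3.

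Pointwise, $K(K-1)=L^2-(1-2\theta)L-\theta(1-\theta)$, and the pointwise square $L^2$ has rank at most $N$. So the finite-rank operator $Z$ has at most $N$ positive eigenvalues $z_i$. Their sum is at least $\operatorname{tr}Z=\int(D-1)$. Summing $z_i^2\ge2\kappa z_i-\kappa^2$ proves part 2. ∎

Let $P$ project onto the $r\le k$ eigenfunctions counted in $\sigma_k(A)$. Apply parts 2 and 3 in dimension $r$ with $s=\sqrt{r+2}$, $K=\frac12+\frac s{2r}P$ and $\kappa=\frac{s-1}{r(r+1)}$. This gives
$$2\sigma_k(A)-\|P1\|^2\le\frac{r+1}s-\frac{(s-1)^2}{s(r+1)}=\gamma_r,\tag{2}$$
which implies (1).

*Remark.* Lemma 3 and a device of Paulin [12] also recover the case $k=2$. Let a kernel have top eigenvalues $\lambda_1\ge\lambda_2>0$ with sum $\sigma\ge1$. Add an isolated looped point of mass $\lambda_1$, so the total mass is $m=1+\lambda_1$. Compress to a plane orthogonal to $1$ in the span of the top three eigenfunctions, obtaining $A_0$. With $\theta=\frac12$, $\kappa=\sigma-m/2$ and $L=A_0+\kappa I$, interlacing and Lemma 3 give $\sum_{i\le2}(\lambda_i+\kappa)^2\le m^2/4+\kappa m+3\kappa^2$. This says $\frac78\sigma^2+\frac18(\lambda_1-3\lambda_2)^2\le\sigma$, so $\sigma\le8/7$.

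**Lemma 4.** The supremum $\tau$ is attained. Suppose $\sigma_k(A)=\tau>(1+\gamma_{k-1})/2$. Then there is a map $v:X\to S^{k-1}$ whose coordinates form a basis of the range of $P$ and such that, with $\Sigma=\mathbb E\,vv^{\mathsf T}$,
$$\mathbb E'Av'=\tau\Sigma v.\tag{3}$$
The vector $w=(\tau\Sigma)^{-1}\mathbb Ev$ satisfies
$$0<|w|\le1,\qquad\langle w,v\rangle\ge|w|^2/2,\qquad P1=\tau\langle w,v\rangle.\tag{4}$$

*Proof.* The number $\tau$ is the supremum of $\iint\max(\langle x,y\rangle,0)\,d\pi\,d\pi$ over probability measures $\pi$ on $\mathbb R^k$ with second moment matrix $\preceq I$. This set is weakly compact. The functional is continuous on it by uniform integrability, since $\iint\langle x,y\rangle^2\le k$. So $\tau$ is attained.

By (2), $A$ has $k$ positive eigenvalues. Let $\Lambda$ be the diagonal matrix of the top $k$, and let $x$ be the vector of orthonormal eigenfunctions. For bounded $h>0$, reweight the measure by $h^2$ and replace $x$ by $x/h$. This gives
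$$\mathbb E\,hh'A\langle x,x'\rangle\le\tau\,\mathbb Eh^2,$$
with equality at $h=1$. The first variation yields $x^{\mathsf T}\Lambda x=\tau$. Thus $v=(\Lambda/\tau)^{1/2}x$ is a unit vector, $\tau\Sigma=\Lambda$, and (3) holds.

Given $\psi:X\to[0,1]$, put $b=\mathbb E\psi x$. Add a point of mass $\epsilon$ with adjacency function $\psi$, and give $x$ the value $y=\Lambda^{-1}b$ there. By the definition of $\tau$,
$$\operatorname{tr}\big[(I+\epsilon yy^{\mathsf T})^{-1}(\Lambda+\epsilon(yb^{\mathsf T}+by^{\mathsf T}))\big]\le(1+\epsilon)\tau.$$
The terms of order $\epsilon$ give $b^{\mathsf T}\Lambda^{-1}b\le\tau$, that is, $|\Lambda^{-1}\mathbb E\psi v|\le1$.

Taking $\psi=1$ gives $|w|\le1$. Taking $\psi$ to be a row of $1-A$ gives $|w-v|\le1$, so $\langle w,v\rangle\ge|w|^2/2$. Finally, $P$ has kernel $v^{\mathsf T}\Sigma^{-1}v'$, so $P1=\tau\langle w,v\rangle$. This is nonzero by (2), as $\gamma_k-\gamma_{k-1}<1$. ∎

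Below we write $T=\langle v,v'\rangle$. Then (3) reads $\mathbb E'(A-\tau T)v'=0$.

## 3. Proof of Theorem 1

All constants in this section are explicit algebraic numbers. Their decimal values are used only in inequalities with room to spare, which can be checked with a calculator.

### 3.1 The wheel

Let $\varphi=(1+\sqrt5)/2$ and $r=\varphi(\sqrt{7/5}-1)$, so that $r^2+2\varphi r=\frac25\varphi^2$. Put
$$\zeta=1-r,\quad q=\frac r{r^2+\frac25\zeta},\quad p=1-q,\quad\lambda=p+q\zeta,\quad\mu=\frac{\varphi q}5,\quad\kappa=\frac q{5\varphi}.$$
Direct substitution gives
$$\lambda\zeta=p+\tfrac35q\zeta,\qquad\frac\mu\lambda=\frac{\varphi r}{2\zeta},\qquad\lambda+2\mu=\frac{2\varphi}{5(1-\zeta^2)}=\tau_*.$$

Take $K_1\vee C_5$ with a loop at every vertex, mass $p$ on the hub, and mass $q/5$ on each rim vertex. Its eigenvalues are $\lambda,\mu,\mu,-\kappa,-\kappa$ and $p+\frac35q-\lambda<0$. Hence $\sigma_3=\tau_*$.

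Near these weights, $\sigma_3$ is a smooth function of the six weights. Once we prove $\tau=\tau_*$, this point is an interior maximum. Rounding the weights to multiples of $1/n$ then costs $O(n^{-2})$, which gives the lower bound in Theorem 1.

Place the hub at a pole $e\in S^2$ and the rim as a regular pentagon at height $\zeta$. Then
$$\mathbb E'Av'=\operatorname{diag}(\lambda,\mu,\mu)\,v=\tau_*\Sigma v.$$
We call this configuration *the optimal wheel*.

### 3.2 Two inequalities that are tight on the wheel

Write $v=(z,\eta)\in S^2$, where $z=\langle v,e\rangle$ and $\eta\in\mathbb C$. Put $\xi=z-\zeta$ and $Y=\operatorname{Re}\eta\bar\eta'$, so $T=zz'+Y$. Define
$$c=\frac2{\sqrt5(1-\zeta^2)},\qquad b=\frac{\sqrt5(1+\zeta)}\varphi-2,\qquad\alpha=1-\varphi b,\qquad\epsilon_1=\frac1{\varphi r}-c,$$
$$\epsilon_2=\frac{1+(2+b)(c-\varphi)-4\epsilon_1\zeta}{2\zeta^2},\qquad c_1=(2+b)c,\qquad c_2=\epsilon_1+\epsilon_2\zeta.$$
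To six decimal places,
$$\begin{array}{llll}\zeta=0.703550,&q=0.802728,&\kappa=0.099223,&c=1.771084,\\ b=0.354249,&\alpha=0.426814,&\epsilon_1=0.313702,&\epsilon_2=0.482336,\\ c_1=4.169571,&c_2=0.653050.\end{array}$$

Define the following functions of $(v,v')$:
$$K_0=\varphi-c(1-T),\qquad y=\epsilon_1(\xi+\xi')-\epsilon_2\xi\xi',\qquad K=K_0-y,$$
$$W=1-bK_0\ge\alpha,\qquad\Gamma=W-2K-\tfrac1{15}(\xi^2z'+\xi'^2z).$$
On pairs of distinct vertices of the optimal wheel, $K=A$. The choice of $\epsilon_2$ removes the constant term of $\Gamma$:
$$\Gamma=-c_1T+2c_2(z+z')-2\epsilon_2zz'-\tfrac1{15}(\xi^2z'+\xi'^2z).\tag{5}$$
We also have
$$\Gamma=-c_1\Big(Y+\frac\mu\lambda zz'\Big)+\psi(z)z'+\psi(z')z,\qquad\psi(z)=-\frac{2c_2\xi}\zeta-\frac{\xi^2}{15}.\tag{6}$$
Indeed, the two sides of (6) differ by a multiple of $zz'$. Both vanish at $z=z'=\zeta$, $Y=-\mu\zeta^2/\lambda$, because there $K=K_0=\varphi/(\sqrt5(1+\zeta))=1/(2+b)$.

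Completing the square gives
$$K=\theta+(c+\epsilon_2)(z-z_0)(z'-z_0)+cY,\qquad z_0=\frac{c_2}{c+\epsilon_2},\qquad\theta=0.33785\ldots$$
So Lemma 3 applies to $K$ with $k=3$. Its diagonal is $D=\varphi-2\epsilon_1\xi+\epsilon_2\xi^2$. This is smallest at $e$, where it equals $1+u$ with $u=0.474429\ldots$. Let $Z$ be as in Lemma 3, and put
$$F=W(1-K)^2-\alpha Z^2.$$

**Lemma 5.** If $z,z'\ge0.437$, then $F\ge\max(0,\Gamma)$. On the optimal wheel, $F=(1-A)\Gamma$.

*Proof.* Since $W\ge\alpha$ and $Z^2\le(1-K)^2$, we have $F\ge0$.

Both $\xi$ and $\xi'$ lie in $[-0.267,0.297]$, so $|y|\le0.203$. Write $y=\xi(\epsilon_1-\epsilon_2\xi'/2)+\xi'(\epsilon_1-\epsilon_2\xi/2)$. Then
$$y^2\le2(0.379)^2(\xi^2+\xi'^2)\le\tfrac23(\xi^2z'+\xi'^2z).$$
It therefore suffices to prove $F-(W-2K)\ge-y^2/10$. Since $1-W=b(K+y)$,
$$F-(W-2K)=JK^2+2bKy,\qquad J=W+2b-\alpha\frac{(1-K)^2}{DD'}.$$
If $K\ge1$, then $(1-K)^2\le DD'$. Thus $J\ge2b$ and the expression is nonnegative. If $K\le1$, part 1 of Lemma 3 gives
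$$\alpha\frac{1-K}{DD'}\le\alpha\Big(\frac1{1.4744}+\frac{0.3243}{1.4744^2}\Big)<0.3532<b.$$
Hence $J\ge1+b-by>1.28>10b^2$, and $JK^2+2bKy\ge-b^2y^2/J\ge-y^2/10$.

On the optimal wheel, $K=1$ on edges, while $K=0$ and $W=\Gamma=1$ on non-edges. On the diagonal, $W=\alpha$ and $Z^2=(1-K)^2$. This proves the last assertion. ∎

Given any distribution of $v$, add an extra atom of mass $p_0=\kappa/u-p=0.0118\ldots$ at $e$. We have $K(e,v)=1+u\xi/r$, so $Z(e,v)^2\le(u\xi/r)^2$. Part 2 of Lemma 3 gives
$$\mathbb EZ^2\ge\mathcal A:=2\kappa(\mathbb ED-1+p_0u)-6\kappa^2-p_0^2u^2-2p_0(u/r)^2\,\mathbb E\xi^2.\tag{7}$$
Equality holds for the optimal wheel, since after the atom is added $Z$ is $\kappa$ times the identity operator on six points. Put $M_j=\mathbb Ez^j$, and note that $\mathcal A$ is affine in $M_1,M_2$.

Now define
$$H=W(1-K)^2+(\tau_*T-1)\Gamma,\qquad\mathcal Q=\mathbb EH-\alpha\mathcal A.$$
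For every kernel $A$ and every map $v:X\to S^2$,
$$\mathcal Q=\mathbb E[F-(1-A)\Gamma]+\alpha(\mathbb EZ^2-\mathcal A)+\mathbb E(\tau_*T-A)\Gamma.\tag{8}$$
If $z\ge0.437$ everywhere, the first two terms are nonnegative.

### 3.3 An upper bound for $\mathcal Q$

**Lemma 6.** Let $\iota=-2p\psi(1)=0.2194\ldots$. Suppose $z\ge0.437$ and $\mathbb E\eta=t\,\mathbb Ez\eta$ for some $t\in[1,1.31]$. Then
$$\mathcal Q\le\iota(M_1-\tau_*M_2).$$

*Proof.* **Step 1: expansion.** Write $W=\omega-bcY$, $1-K=\ell-cY$ and $\Gamma=g-c_1Y$. To six decimal places,
$$\begin{aligned}\omega&=1.054218-0.627404\,zz',\\ \ell&=0.472891+0.653050(z+z')-2.253420\,zz',\\ g&=1.273101(z+z')-4.946630\,zz'-\tfrac1{15}zz'(z+z').\end{aligned}$$
Put $\rho=(1-z^2)(1-z'^2)$ and $Y_j=\operatorname{Re}\big((\eta\bar\eta')^j\big)$. Then $Y^2=(\rho+Y_2)/2$ and $Y^3=(3\rho Y+Y_3)/4$. Hence $H=\sum_{j=0}^3H_j(z,z')Y_j$, where
$$\begin{aligned}H_3&=-bc^3/4,\\ H_2&=\tfrac12(c^2\omega+2bc^2\ell-\tau_*c_1),\\ H_1&=-2c\omega\ell-bc\ell^2+\tau_*g-c_1(\tau_*zz'-1)+3\rho H_3,\\ H_0&=\omega\ell^2+(\tau_*zz'-1)g+\rho H_2.\end{aligned}$$
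The matrices of coefficients of $z^iz'^j$, indexed from $0$, are as follows, with entrywise error below $10^{-4}$:
$$H_2:\begin{pmatrix}-0.4929&0.7257\\0.7257&-3.4880\end{pmatrix},\qquad H_1:\begin{pmatrix}0.7874&-1.1946&1.2084\\-1.1946&-1.4153&3.2124\\1.2084&3.2124&-9.6698\end{pmatrix},$$
$$H_0:\quad C=\begin{pmatrix}-0.2572&0.1037&0.9425&-0.7257\\0.1037&-0.0292&-2.5177&3.2204\\0.9425&-2.5177&-0.6771&2.4868\\-0.7257&3.2204&2.4868&-6.6739\end{pmatrix}.$$

**Step 2: the terms with $j\ge1$.** The quantity $\mathbb EH_jY_j$ is the Hermitian form of the matrix of $H_j$ evaluated at $(\mathbb Ez^i\eta^j)_i$. For $j=2,3$ this matrix is negative definite.

For $j=1$, substitute $\mathbb E\eta=t\,\mathbb Ez\eta$. For $t\in[1,1.31]$, the resulting $2\times2$ matrix has diagonal entries below $-3$ and $-9.6$, and off-diagonal entry in $[0,4.8]$. It is therefore negative definite. Consequently
$$\mathcal Q\le\mathcal Q_0:=\sum_{i,j=0}^3C_{ij}M_iM_j-\alpha\mathcal A.$$

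**Step 3: the constant and linear terms of $\mathcal Q_0$.** We find these exactly. Deform the optimal wheel by varying the total mass and the height of the rim, keeping the graph and all constants fixed. By fivefold symmetry, $\mathcal Q=\mathcal Q_0$ on this two-parameter family.

All three terms of (8) vanish at the optimal wheel. The first two are nonnegative nearby, so their derivatives vanish there. We differentiate the third using (6).

The function $Y+\frac\mu\lambda zz'$ is a multiple of $P_*=v^{\mathsf T}\Sigma_*^{-1}v'$, where $\Sigma_*$ belongs to the optimal wheel. In $\mathbb E(\tau_*T-A)P_*$, varying the masses or the factor $P_*$ contributes nothing, because $\mathbb E'(\tau_*T-A)v'=0$. Varying $T$ contributes
$$2\tau_*\mathbb E\langle\dot v,v'\rangle P_*=2\tau_*\mathbb E\langle\dot v,v\rangle=0.$$

The remaining part is $2\mathbb E\,\psi(z)R$, where $R=\mathbb E'(\tau_*T-A)z'$. At the optimal wheel, $R=0$ everywhere and $\psi=0$ on the rim. Throughout the family, $R=\tau_*M_2-M_1$ at the hub. It follows that
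$$\mathcal Q_1:=\mathcal Q_0+\iota(\tau_*M_2-M_1)$$
vanishes at the optimal wheel, together with its first derivatives along the family.

Let $\delta_j=M_j-M_j^*$, where $M_j^*=p+q\zeta^j$. Numerically, $(M_1^*,M_2^*,M_3^*)\approx(0.762031,\,0.594609,\,0.476818)$. Put
$$U=\mathbb E(1-z)\xi^2=-(2\zeta+\zeta^2)\delta_1+(1+2\zeta)\delta_2-\delta_3.$$
Along the family, $U$ has zero derivative, while $(M_1,M_2)$ has Jacobian $\pm qr^2\ne0$. So the tangent plane of the family in moment space is $U=0$. The linear part of $\mathcal Q_1$ is therefore a multiple of $U$. Comparing coefficients of $\delta_3$ gives
$$\mathcal Q_1=-\Theta U+\sum_{i,j=1}^3C_{ij}\delta_i\delta_j,\qquad\Theta=2\sum_{j=0}^3C_{3j}M_j^*>0.048.$$

**Step 4: the quadratic terms.** On $[0.437,1]$ we have $0\le(1-z)\xi^2\le0.041$. Hence $\Theta U\ge U^2$. The quadratic form $U^2-\sum_{i,j\ge1}C_{ij}\delta_i\delta_j$ has matrix
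$$\begin{pmatrix}3.647&-2.061&-1.318\\-2.061&6.471&-4.894\\-1.318&-4.894&7.674\end{pmatrix}$$
up to entrywise error $10^{-3}$. Its leading principal minors exceed $3$, $19$ and $22$, so it is positive definite. Thus $\mathcal Q_1\le0$. ∎

### 3.4 Completion of the proof

Suppose $\tau>\tau_*$. Since $\tau_*>7/6=(1+\gamma_2)/2$, Lemma 4 applies. By (2), $\tau\le(1+\varphi)/2<1.30902$.

Choose $e=w/|w|$ and put $t=\tau|w|\le\tau$. Then $\mathbb Ev=t\Sigma e$, so $M_1=tM_2$ and $\mathbb E\eta=t\,\mathbb Ez\eta$. By (4), $z\ge|w|/2>0$. Hence (3) gives
$$\tau M_2^2\le\tau|\Sigma e|^2=\mathbb EAzz'\le M_1^2.$$
Thus $t\ge\sqrt\tau$ and $z\ge1/(2\sqrt\tau)>0.437$. Lemma 6 now yields
$$\mathcal Q\le\iota(t-\tau_*)M_2\le0.22(\tau-\tau_*).$$

Every term of (5) is linear in $v$ or in $v'$, so (3) gives $\mathbb EA\Gamma=\tau\mathbb ET\Gamma$. By (8),
$$\mathcal Q\ge-(\tau-\tau_*)\mathbb ET\Gamma.$$
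Using (5) and (3) again,
$$-\mathbb ET\Gamma=c_1\|\Sigma\|^2-(4c_2t-2\epsilon_2)|\Sigma e|^2+\frac2{15\tau}\mathbb EA\xi^2z'\ge(4.16-2.46)\|\Sigma\|^2>0.5,$$
because $\|\Sigma\|^2\ge\frac13$. The two bounds on $\mathcal Q$ contradict each other. Hence $\tau=\tau_*$. ∎

## 4. Proof of Theorem 2

### 4.1 Setup

We reset the notation of Section 3. Put $s=\sqrt{k+2}\ge3$, $d=k-1=s^2-3$, $\beta=\beta_k$, and
$$p=\frac1{N-1}=\frac2{ds^2},\qquad\kappa=\frac{p(s-1)}2,\qquad\lambda=\frac{s+1}{2s}-\kappa,\qquad\mu=\frac{s^2-1}{2sd}-\kappa.$$
Then $\lambda+d\mu=\beta>(1+\gamma_{k-1})/2$.

Assume $\tau\ge\beta$. Take any extremal kernel, apply Lemma 4, and multiply the kernel by $\beta/\tau$. Call the result $A$. Let $V$ be the range of $P$, and put $\hat T=\beta T$. As an operator, $\hat T=AP$. It is positive definite on $V$ and has trace $\beta$.

Put $a=\|P1\|$, $f=P1/a$ and $\varepsilon=1-a$. By (4), $f\ge0$. By (2),
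$$0\le\varepsilon\le1-a^2\le1+\gamma_k-2\beta=\frac{4(s-1)}{(k^2-1)(k+2)}\le\frac1{54}.$$
Let $A_0$ be the compression of $A$ to the $d$-dimensional space $V_0=V\cap1^\perp=V\cap f^\perp$. Define
$$x=\langle f,Af\rangle>0,\qquad o=Af-xf\in V_0,\qquad B=A_0-\mu I,\qquad R=\mathbb E(A-\hat T).$$
Then $\|o\|\le1$ and $\operatorname{tr}B=\lambda-x$.

### 4.2 The rank inequality

**Lemma 7.** For $1\le t\le3$,
$$\|B\|^2+\frac{\|o\|^2}s+\frac{5\varepsilon}{108s}\le\frac{2(x-\lambda)}{sd}-\frac{(t-1)^2}sR-\frac{2(t-1)}sx\varepsilon.\tag{9}$$

*Proof.* Let $L_0$ be the kernel of $A_0+\kappa I$ on $V_0$, and let $h=1+t(f-1)+o$. Add a point of mass $p$, adjacent to every point including itself, at which $h=s$ and $L_0$ vanishes.

Apply parts 2 and 3 of Lemma 3 to $K=\frac12+\frac{hh'}{2s}+L_0$. With all integrals taken over the original space, the result is
$$0\le\frac14+\kappa+(N-1)\kappa^2+\frac{(\mathbb Eh)^2}{2s}+\frac{\|h\|^4}{4s^2}+\frac p2\|1-h\|^2-\frac{\langle h,(A+\kappa I-L_0)h\rangle}s-\|L_0\|^2.$$
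Put $j=1+(t-1)\varepsilon$ and $n_0=1+2t(t-1)\varepsilon\le\frac32$. Since $Ph=jf+o$, we have
$$\mathbb Eh=1-t\varepsilon,\qquad\|h\|^2=n_0+\|o\|^2,\qquad\|1-h\|^2=2t^2\varepsilon+\|o\|^2,$$
$$\langle h,(A+\kappa I-L_0)h\rangle=j^2x+2j\|o\|^2+(t-1)^2R+\kappa n_0,$$
$$\|L_0\|^2=d(\mu+\kappa)^2+2(\mu+\kappa)(\lambda-x)+\|B\|^2.$$
Substitute these, and use $j^2x\ge x+2(t-1)x\varepsilon$. The terms collect as follows.

- The constant term, at $x=\lambda$, is $\frac{s^2-1}{4s^2}+\frac{s^2-1}{2ds^2}-\frac{(s^2-1)^2}{4ds^2}=0$.
- The coefficient of $x-\lambda$ is $2(\mu+\kappa)-\frac1s=\frac2{sd}$.
- The terms containing $o$ total $\big(\frac{2n_0+\|o\|^2}{4s^2}+\frac p2-\frac{2j}s\big)\|o\|^2\le-\|o\|^2/s$.
- The terms in $B$, $R$ and $x\varepsilon$ are those in (9).

The remaining terms total
$$-\frac{t\varepsilon}s\Big[1-\frac{t-1}s-p(t+s-1)-t\varepsilon\Big(\frac12+\frac{(t-1)^2}s\Big)\Big].$$
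The bracket is at least $1-\frac23-\frac5{27}-\frac{11}{108}=\frac5{108}$. ∎

### 4.3 The cubic inequality

Put
$$D_0=\frac{s+1}2,\qquad\Delta=\frac{(s-1)(s+2)}{s(s+1)},\qquad g=\frac{(s-2)(s+1)}{ds^2}.$$
These satisfy
$$\beta=g+\Delta D_0,\qquad\lambda=g+\Delta(\lambda+\kappa),\qquad\mu=\Delta(\mu+\kappa).\tag{10}$$
Hence $K_0=(\hat T-g)/\Delta\le D_0$, with equality exactly when $v=v'$. It follows that
$$\Xi:=\frac{A(D_0-K_0)(1-K_0)^2+(1-A)K_0^2(D_0+2-K_0)}{D_0}\ge0.$$

The coefficient of $A$ in $\Xi$ is $1-(2+1/D_0)K_0$, and $\mathbb E(A-\hat T)\hat T=0$. Therefore
$$\mathbb E\Xi=\mathbb E\Pi+\nu R,\qquad\nu=1+\frac{2sg}{s-1}\in\Big[1,\frac43\Big],$$
where $\Pi$ is obtained from $\Xi$ by replacing $A$ with $\hat T=g+\Delta K_0$. Explicitly,
$$D_0\Pi=gD_0+\big(\Delta D_0-(s+2)g\big)K_0-\frac{s^3-5s-8}{2s(s+1)}K_0^2-K_0^3.\tag{11}$$
Write $\Pi=a_0+a_1\hat T+a_2\hat T^2-a_3\hat T^3$, with pointwise powers. Then
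$$a_3=\frac1{D_0\Delta^3}>0,\qquad a_2=a_3\Big(3g-\Delta\frac{s^3-5s-8}{2s(s+1)}\Big).$$
For $k=7$, $a_2=9/125$. For $k\ge8$ we have $a_2\le0$, because $g\le\frac1{4s}$, $\Delta\ge\frac56$ and $s^3-5s-8\ge5s-8\ge\frac95(s+1)$.

**The first two moments.** Put $M=\mathbb E\hat T=a^2x$, so $0\le x-M\le2x\varepsilon$. Also
$$\mathbb E\hat T^2=\lambda^2+d\mu^2+2(\lambda-\mu)(x-\lambda)+Q,$$
where
$$0\le Q=(x-\lambda)^2+\|B\|^2+2\|o\|^2\le k\|B\|^2+2\|o\|^2.$$

**The third moment.** Let $\hat v=\sqrt\beta\,v$, and let $z$ be its coordinate in the direction of $\mathbb E\hat v$. Then $z=aAf/\sqrt M\ge0$ and $\mathbb Ez=\sqrt M$. So $y:=\mathbb Ez^3\ge M^{3/2}$.

In $\mathbb E\hat T^3=\|\mathbb E\hat v^{\otimes3}\|^2$, keep only the entry $\mathbb Ez^3$ and the entries $\mathbb Ez\hat v_i^2$ for the other $d$ coordinates. Cauchy–Schwarz gives
$$\mathbb E\hat T^3\ge y^2+\frac3d(\beta\sqrt M-y)^2=\frac{3\beta^2M}{k+2}+\frac{k+2}d\Big(y-\frac{3\beta\sqrt M}{k+2}\Big)^2\ge\Psi(M),$$
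where
$$\Psi(M)=\frac{3\beta^2M}{k+2}+\frac{k+2}d\,M\max\Big(M-\frac{3\beta}{k+2},\,0\Big)^2.$$
The function $\Psi$ is convex on $[0,\infty)$, so it lies above its tangent at $\lambda$. Since $\lambda-3\mu=\frac{(s+1)(s-3)}{2d}+2\kappa>0$, we have $\lambda>3\beta/(k+2)$. Thus $\Psi(M)=M^3+3M(\beta-M)^2/d$ near $\lambda$.

**Evaluation at $\lambda$.** Define
$$\Omega(M)=a_0+a_1M+a_2\big(M^2+(\beta-M)^2/d\big)-a_3\Psi(M).$$
Near $\lambda$, the value $D_0\Omega(M)$ is obtained from (11) by replacing $K_0,K_0^2,K_0^3$ with
$$m,\qquad m^2+\frac{(D_0-m)^2}d,\qquad m^3+\frac{3m(D_0-m)^2}d,\qquad\text{where }m=\frac{M-g}\Delta.$$
At $M=\lambda$ we have $m=D_0/s$, and substitution gives
$$2s^3d\,\Omega(\lambda)=sd(s^2+s-2)-4(s^2-s-2)-(s^3-5s-8)(s^2-s-1)-s(s+1)^2(2s-3)=0,$$
$$sd\,\Omega'(\lambda)=sd-(s^2-s-2)(s+2)=-(s^2-s-4).$$

Put $\omega=2/(s^2-s-4)$, so that $\omega\Omega'(\lambda)=-2/(sd)$. The three moment estimates now give
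$$\omega\mathbb E\Xi\le-\frac{2(x-\lambda)}{sd}+\Big(\frac2{sd}+2\omega a_2(\lambda-\mu)\Big)(x-M)+\omega a_2Q+\omega\nu R.\tag{12}$$

### 4.4 Adding the inequalities

Choose $t=1+\sqrt{s\omega\nu}$. Since $2/s\le s\omega\le3$, we have $1+\sqrt{2/s}\le t\le3$. We claim that
$$\frac2{sd}+2\omega a_2(\lambda-\mu)\le\frac{t-1}s,\qquad\omega a_2Q\le\frac23\Big(\|B\|^2+\frac{\|o\|^2}s\Big).$$
For $k\ge8$, both follow from $a_2\le0$ and $2/d\le\sqrt{2/s}$. For $k=7$, we have $\omega=1$, $t>2$, $\lambda-\mu=\frac49$ and $a_2=0.072$. The claims then follow from $\frac19+0.064<\frac13$, $0.504<\frac23$ and $0.144<\frac29$.

Add (9) and (12). The terms in $x-\lambda$ and $R$ cancel, and we obtain
$$\omega\mathbb E\Xi+\frac{\|B\|^2}3+\frac{\|o\|^2}{3s}+\frac{5\varepsilon}{108s}\le0.$$
Hence $\Xi$, $B$, $o$ and $\varepsilon$ all vanish.

The set $\{K_0>1\}$ has positive measure, because the law of $v$ gives positive mass to arbitrarily small spherical caps. On this set, $\Xi=0$ forces $A=1$. But $A\le\beta/\tau$, so $\tau=\beta$. We have shown that $\tau\ge\beta$ implies $\tau=\beta$, which proves the inequality in Theorem 2.

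### 4.5 Equality

Suppose $S_k(G)=\beta n-k$. Then $A=A(G)+I$ is an extremal kernel, and the argument above applies to it. Thus $f=1$, $A1=\lambda$, and $A=\mu I$ on $V_0$. By (10), $K_0=\hat T+\kappa P$ as an operator.

The condition $\Xi=0$ says that $K_0=0$ where $A=0$, and $K_0\in\{1,D_0\}$ where $A=1$. Hence
$$K_0-A=\tfrac{s-1}2\,\mathbf 1_{\{v=v'\}}.$$
Applying both sides to the constant function shows that every nonempty fibre of $v$ has measure $2\kappa/(s-1)=p$.

So $G$ is a balanced clique blow-up of a regular graph $G_0$ on $N-1$ vertices. The matrix $p(A(G_0)+I)$ has eigenvalue $\lambda$ once, $\mu$ with multiplicity $d$, and $-\kappa$ otherwise. For $k=7$ and $k=23$, the spectrum of $G_0$ is therefore
$$16^1,\ 4^6,\ (-2)^{20}\qquad\text{and}\qquad162^1,\ 27^{22},\ (-3)^{252},$$
respectively. Thus $G_0$ is strongly regular with parameters $(27,16,10,8)$ or $(275,162,105,81)$. The unique such graphs are the Schläfli graph and the complement of the McLaughlin graph (see [2]).

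Conversely, these spectra show that the balanced clique blow-ups of the two graphs have $S_7+7=\frac{47}{27}n$ and $S_{23}+23=\frac{779}{275}n$. ∎

## References

1. C. Bachoc, F. Vallentin, Semidefinite programming, multivariate orthogonal polynomials, and codes in spherical caps, *European J. Combin.* 30 (2009).
2. A. E. Brouwer, H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge University Press, 2022.
3. B. Bukh, C. Cox, Nearly orthogonal vectors and small antipodal spherical codes, *Israel J. Math.* 238 (2020).
4. K. C. Das, S. A. Mojallal, S. Sun, On the sum of the k largest eigenvalues of graphs and maximal energy of bipartite graphs, *Linear Algebra Appl.* 569 (2019).
5. P. Delsarte, J.-M. Goethals, J. J. Seidel, Spherical codes and designs, *Geom. Dedicata* 6 (1977).
6. B. Deręgowska, B. Lewandowska, A simple proof of the Grünbaum conjecture, *J. Funct. Anal.* 285 (2023).
7. J. Ebrahimi B., B. Mohar, V. Nikiforov, A. S. Ahmady, On the sum of two largest eigenvalues of a symmetric matrix, *Linear Algebra Appl.* 429 (2008).
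8. J. Huang, W. Wei, The exact maximum of the spectral sum of graphs, arXiv:2607.23081.
9. H. Kumar, L. Liu, H. Monterde, S. Pragada, M. Tait, Maximum spectral sum of graphs, arXiv:2604.00512.
10. B. Mohar, On the sum of k largest eigenvalues of graphs and symmetric matrices, *J. Combin. Theory Ser. B* 99 (2009).
11. V. Nikiforov, Extremal norms of graphs and matrices, arXiv:1007.3947.
12. R. Paulin, Quadratic inequalities between the largest eigenvalues of a graph, arXiv:2609.37980.
13. V. Sivashankar, Q. Tang, T. Wakhare, Graph eigenvalues and projection constants, arXiv:2608.02429.
14. S. Sun, Y. Min, K. C. Das, Sum of the k largest eigenvalues of symmetric matrices: theory and applications, arXiv:2605.26707.
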